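\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Var}{\operatorname{Var}}
\newcommand{\calA}{\mathcal A}
\newcommand{\calW}{\mathcal W}
\newcommand{\XX}{\mathbb X}
\newcommand{\YY}{\mathbb Y}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\SSS}{\mathbb S}
\newcommand{\UU}{\mathbb U}
\newcommand{\WW}{\mathbb W}
\newcommand{\FF}{\mathbb F}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\title{On the regression problem for free Meixner laws:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bo\.zejko and Bryc proved that two free random variables have laws of free Meixner type if, given their sum, the regression is linear and the conditional variance is quadratic. We derive this theorem, with all its constants, directly from the definition of freeness. When the trace is weighted by the resolvent of the sum, each variable remains uncorrelated with every function of the other. One Neumann series proves this, and two choices of the function give the theorem.
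\end{abstract}

\section{Introduction}

The gaussian, Poisson, gamma, Pascal, binomial and hyperbolic secant laws were brought together by Meixner \cite{Meixner} in a study of orthogonal polynomials. By a theorem that goes back to Laha and Lukacs \cite{LL}, they are the only possible types for independent $X,Y$ such that $E(X|X+Y)$ is linear and $\Var(X|X+Y)$ is quadratic in $X+Y$.

The corresponding family in free probability is due to Anshelevich \cite{Ansh} and to Saitoh and Yoshida \cite{SY}. Bo\.zejko and Bryc \cite[Theorem 3.2]{BB} showed that it solves the same regression problem for free variables, and Ejsmont \cite{Ejs} proved the converse. The proof in \cite{BB} shows by induction that the free cumulants of the two variables are proportional. It then decomposes non-crossing partitions to get a recursion for the moments of the sum, and returns to the summands through the $R$-transform.

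The shortest earlier proof known to us is that of Ejsmont, Franz and Szpojankowski \cite[Theorem 3.1]{EFS}, which also covers unbounded variables. They test the hypotheses against the resolvent of the sum and find the law of the sum from Biane's subordination theorem \cite{Biane}. For the laws of the summands they refer back to the argument of \cite{BB}.

This note proves the theorem of \cite{BB} without cumulants, partitions or the $R$-transform, and without quoting a subordination theorem. Weight the trace by the resolvent of $\XX+\YY$, and call the resulting state $\varphi$. Everything follows from the identity
\[
\varphi\bigl(f(\XX)\YY\bigr)=\varphi\bigl(f(\XX)\bigr)\,\varphi(\YY),
\]
which we obtain in a few lines from the definition of freeness (Lemma \ref{L}). The choice $f(x)=x$ gives the free Meixner equation for the sum. The choice $f(x)=1/(w-x)$ carries that equation over to $\XX$.

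Several ingredients have appeared before. The use of the resolvent in this problem comes from \cite{EFS}, and the weighted laws are the kernel families of Bryc \cite{Bryc}. The identity above is a form of subordination near infinity, and its proof is related to the decompositions of Woess \cite{Woess} and Lenczewski \cite{Len}; see Remark \ref{R-sub}. Our contribution is the direct derivation of the identity and the reduction of the whole theorem to two instances of it.

\section{Free Meixner laws}

\subsection{Freeness}
Throughout, $\tau$ is a faithful normal tracial state on a von Neumann algebra $\calA$, and scalars are identified with multiples of the unit. Random variables are the self-adjoint elements of $\calA$, and the non-scalar ones are called non-degenerate. An element $\UU$ is centered if $\tau(\UU)=0$.

Random variables $\XX,\YY$ are free if $\tau(\UU_1\cdots\UU_n)=0$ whenever the $\UU_j$ are centered and are, alternately, polynomials in $\XX$ and polynomials in $\YY$ \cite{VDN}. (In \cite{BB} the same notion is phrased through free cumulants; see \cite{Speicher}.)

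The Cauchy--Stieltjes transform of a random variable $\UU$ is
\[
G_\UU(z)=\tau\bigl((z-\UU)^{-1}\bigr)=\sum_{n\ge0}\tau(\UU^n)z^{-n-1},\qquad z>\|\UU\|.
\]
We use it only for large real $z$. These values determine the moments of $\UU$, and hence its law.

\subsection{Free Meixner laws}
For real $a$ and $b\ge-1$, put $\Delta=(z-a)^2-4(1+b)$. The free Meixner law $\mu_{a,b}$, in the parametrization of \cite{BB}, is the law whose Cauchy--Stieltjes transform for large $z$ is
\begin{equation}\label{G}
\frac{(1+2b)z+a-\sqrt\Delta}{2(bz^2+az+1)}
=\left(z-\frac{2}{z-a+\sqrt\Delta}\right)^{-1}.
\end{equation}
The two expressions agree after rationalizing the denominators. Affine images of these laws are said to be of free Meixner type. The law $\mu_{0,0}$ is the semicircle law, and $\mu_{a,0}$ with $a\neq0$ is called free Poisson. For $b>0$ the law is called free Pascal, free gamma or pure free Meixner according as $a^2-4b$ is positive, zero or negative. For $b<0$ it is called free binomial.

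We will recognize these laws by the following equation.

\begin{proposition}\label{P}
Let $\UU$ be a centered random variable, $G=G_\UU(z)$ and $K=z-1/G$. Suppose that for some real $a,b$ and all large $z$,
\begin{equation}\label{ME}
K/G=1+aK+bK^2 .
\end{equation}
Then $b\ge-1$ and $\UU$ has the law $\mu_{a,b}$.
\end{proposition}

\begin{proof}
Since $1/G=z-K$, equation \eqref{ME} reads $K\bigl(z-a-(1+b)K\bigr)=1$. As $\UU$ is centered, $K\to0$ when $z\to\infty$. This selects the root $K=2/(z-a+\sqrt\Delta)$, so $G$ is given by \eqref{G}. Expanding at infinity,
\[
K=\frac1z+\frac a{z^2}+\frac{a^2+b+1}{z^3}+\cdots,\qquad
G=\frac1z+\frac1{z^3}+\frac a{z^4}+\frac{a^2+b+2}{z^5}+\cdots .
\]
The first four moments of $\UU$ are therefore $0,\,1,\,a,\,a^2+b+2$, and so $1+b=\tau\bigl((\UU^2-a\UU-1)^2\bigr)\ge0$.
\end{proof}

\section{Conditional moments and free Meixner laws}

The classical case suggests the method. If $X,Y$ are independent and have exponential moments, they remain independent when the probability is weighted by $e^{t(X+Y)}$. In particular they remain uncorrelated. Under the regression hypotheses, this makes the weighted variance of $X+Y$ a quadratic function of its weighted mean. We will do the same with the resolvent in place of the exponential.

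For a random variable $\SSS$, let $\tau(\cdot|\SSS)$ be the trace-preserving conditional expectation onto the von Neumann algebra generated by $\SSS$. It preserves adjoints and is a bimodule map over that algebra. We write $\Var(\XX|\SSS)=\tau(\XX^2|\SSS)-\tau(\XX|\SSS)^2$.

\begin{theorem}[Bo\.zejko and Bryc]\label{T}
Let $\XX,\YY$ be free non-degenerate random variables with sum $\SSS$. Assume that for some real $\alpha,\alpha_0,C,a,b$,
\begin{align}
\tau(\XX|\SSS)&=\alpha\SSS+\alpha_0,\label{LR}\\
\Var(\XX|\SSS)&=C(1+a\SSS+b\SSS^2).\label{QV}
\end{align}
Then the laws of $\XX$ and $\YY$ are of free Meixner type. If in addition
\begin{equation}\label{std}
\tau(\XX)=\tau(\YY)=0,\qquad \tau(\XX^2)+\tau(\YY^2)=1,
\end{equation}
then, with $\beta=1-\alpha$,
\[
\alpha=\tau(\XX^2),\qquad \alpha_0=0,\qquad C=\frac{\alpha\beta}{1+b},\qquad b\ge-\min\{\alpha,\beta\},
\]
and the laws of $\XX/\sqrt\alpha$ and $\YY/\sqrt\beta$ are $\mu_{a/\sqrt\alpha,\,b/\alpha}$ and $\mu_{a/\sqrt\beta,\,b/\beta}$. The type of each is then
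\begin{enumerate}
\item[(i)] semicircle, for $a=b=0$;
\item[(ii)] free Poisson, for $b=0$, $a\ne0$;
\item[(iii)] free Pascal, for $b>0$, $a^2>4b$;
\item[(iv)] free gamma, for $b>0$, $a^2=4b$;
\item[(v)] pure free Meixner, for $b>0$, $a^2<4b$;
\item[(vi)] free binomial, for $-\min\{\alpha,\beta\}\le b<0$.
\end{enumerate}
\end{theorem}

\section{Proof of Theorem \ref{T}}

Centering $\XX,\YY$ and dividing both by the same positive number, we may assume \eqref{std}. This preserves the form of \eqref{LR} and turns \eqref{QV} into $\Var(\XX|\SSS)=q(\SSS)$ for a real polynomial $q(s)=c_0+c_1s+c_2s^2$. If \eqref{std} held from the start, we take $q(s)=C(1+as+bs^2)$.

By freeness $\tau(\XX\YY)=0$, so $\tau(\SSS^2)=1$. Pairing \eqref{LR} with $1$ and with $\SSS$ under the trace gives $\alpha_0=0$ and $\alpha=\tau(\XX^2)>0$. Hence $\beta=1-\alpha=\tau(\YY^2)>0$. Since $\XX\YY=\XX\SSS-\XX^2$, the hypotheses become
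\begin{equation}\label{H}
\tau(\XX|\SSS)=\alpha\SSS,\qquad \tau(\YY|\SSS)=\beta\SSS,\qquad
\tau(\XX\YY|\SSS)=\alpha\beta\,\SSS^2-q(\SSS).
\end{equation}
The trace of the last equality is
\begin{equation}\label{c}
c_0+c_2=\alpha\beta>0 .
\end{equation}

For real $z>2\|\SSS\|$, let $g=G_\SSS(z)>0$ and define the weighted state
\[
\varphi(\UU)=\frac1g\,\tau\bigl(\UU(z-\SSS)^{-1}\bigr),\qquad \UU\in\calA .
\]
The next lemma uses only that $\XX$ and $\YY$ are free and centered.

\begin{lemma}\label{L}
If $\FF$ is a norm limit of polynomials in $\XX$, then $\varphi(\FF\YY)=\varphi(\FF)\varphi(\YY)$.
\end{lemma}

\begin{proof}
By a \emph{word} we mean a product $\UU_1\cdots\UU_n$, $n\ge1$, in which $\UU_1,\UU_3,\dots$ are centered polynomials in $\YY$ and $\UU_2,\UU_4,\dots$ are centered polynomials in $\XX$. Let $\calW$ be the norm-closed linear span of the words. Then $\YY\in\calW$, and $\tau$ vanishes on $\calW$ by freeness.

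Multiply a word on the right by $\ZZ\in\{\XX,\YY\}$. Either this makes a longer word, or $\ZZ$ merges with the last factor. In the second case write $\UU_n\ZZ=\UU'+\lambda$ with $\UU'$ centered and $\lambda$ scalar, so that the product is
\[
\UU_1\cdots\UU_{n-1}\UU'+\lambda\,\UU_1\cdots\UU_{n-1}.
\]
Both terms lie in $\calW$, except that the second is a scalar when $n=1$, and in that case $\ZZ=\YY$. It follows that $\calW$ is invariant under the two bounded linear maps
\[
\WW\mapsto\WW\XX\qquad\text{and}\qquad T:\WW\mapsto\WW\SSS-\tau(\WW\SSS).
\]

Since $\|T\|\le2\|\SSS\|<z$, the series $\WW=\sum_{n\ge0}z^{-n-1}T^n(\YY)$ converges in $\calW$ and solves $z\WW-T(\WW)=\YY$. With $c=\tau(\WW\SSS)$, this says that $\WW=(\YY-c)(z-\SSS)^{-1}$. As $\WW\FF\in\calW$,
\[
g\,\varphi\bigl(\FF(\YY-c)\bigr)=\tau(\FF\WW)=\tau(\WW\FF)=0 .
\]
Thus $\varphi(\FF\YY)=c\,\varphi(\FF)$, and $\FF=1$ shows that $c=\varphi(\YY)$.
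\end{proof}

Put $m=\varphi(\SSS)$. By the definition of $\varphi$,
\begin{equation}\label{res}
\varphi\bigl(\UU(z-\SSS)\bigr)=\tau(\UU)/g .
\end{equation}
Taking $\UU=1$ and $\UU=\SSS$ gives
\begin{equation}\label{m}
z-m=1/g,\qquad \varphi(\SSS^2)=zm=m^2+m/g .
\end{equation}
Note that $m$ is continuous in $z$, and that $zm=\varphi(\SSS^2)\to\tau(\SSS^2)=1$ as $z\to\infty$. The weight is a function of $\SSS$, so $\varphi(\UU)=\varphi(\tau(\UU|\SSS))$. Therefore \eqref{H}, \eqref{m} and \eqref{c} give $\varphi(\XX)=\alpha m$, $\varphi(\YY)=\beta m$ and
\[
\varphi(\XX\YY)=\alpha\beta(m^2+m/g)-q(m)-c_2m/g=\alpha\beta m^2+c_0m/g-q(m).
\]

\medskip\noindent
\emph{First choice: $\FF=\XX$.} The lemma says that $\varphi(\XX\YY)=\alpha\beta m^2$, that is, $c_0m/g=q(m)$. Since $m$ takes infinitely many values, $c_0=0$ would force $q=0$, against \eqref{c}. So we may write $q(s)=C(1+as+bs^2)$ with $C=c_0\neq0$; these are the original constants if \eqref{std} held from the start. Then \eqref{c} gives $C=\alpha\beta/(1+b)$, and
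\begin{equation}\label{key}
m/g=1+am+bm^2 .
\end{equation}

\medskip\noindent
\emph{Second choice: $\FF=(w-\XX)^{-1}$, where $w=z-\beta m$.} Take $z$ so large that $w>\|\XX\|$; then $\FF$ is a convergent power series in $\XX$. From $z-\SSS=(w-\XX)-(\YY-\beta m)$ we get
\[
\FF(z-\SSS)=1-\FF\bigl(\YY-\varphi(\YY)\bigr).
\]
Apply $\varphi$. The left side gives $G_\XX(w)/g$ by \eqref{res}, and the right side gives $1$ by the lemma. Together with \eqref{m}, this shows that
\[
G_\XX(w)=g,\qquad w-1/G_\XX(w)=\alpha m .
\]
Hence for the variable $\XX/\sqrt\alpha$, at the point $w/\sqrt\alpha$, the quantities in Proposition \ref{P} are $G=\sqrt\alpha\,g$ and $K=\sqrt\alpha\,m$. Equation \eqref{key} becomes
\[
K/G=1+\frac a{\sqrt\alpha}\,K+\frac b\alpha\,K^2 .
\]
The point $w$ is continuous in $z$ and tends to infinity with $z$, so it takes all large values. By Proposition \ref{P}, $b\ge-\alpha$ and $\XX/\sqrt\alpha$ has the law $\mu_{a/\sqrt\alpha,\,b/\alpha}$.

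Taking adjoints shows that \eqref{H} also holds with $(\XX,\alpha)$ and $(\YY,\beta)$ interchanged. Thus $b\ge-\beta$ and $\YY/\sqrt\beta$ has the law $\mu_{a/\sqrt\beta,\,b/\beta}$. These rescalings of $(a,b)$ keep the signs of $a$, $b$ and $a^2-4b$, which gives (i)--(vi). \qed

\section{Remarks}

\begin{remark}
The two uses of Lemma \ref{L} correspond to the two halves of the earlier proofs. The first takes the place of the partition argument in \cite[Lemma 4.1]{BB}, and of the system of subordination equations solved in \cite{EFS}. The second takes the place of the induction on cumulants and the passage through the $R$-transform. The idea of recovering $G_\XX$ from a relation $G_\XX(w)=G_\SSS(z)$ appears in \cite{EFS} in the proof for monotone independence.
\end{remark}

\begin{remark}\label{R-sub}
For any free centered pair and large $z$, put $w=z-\varphi(\YY)$. The computation in the second choice, with $\FF=p(\XX)(w-\XX)^{-1}$ for a polynomial $p$, gives
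\[
\tau\bigl(p(\XX)(z-\SSS)^{-1}\bigr)=\tau\bigl(p(\XX)(w-\XX)^{-1}\bigr).
\]
This is the subordination formula of Voiculescu \cite{Voi} and Biane \cite{Biane} near infinity, and it implies the lemma in turn. So the statement of the lemma is not new. It is also closely related to the vanishing of Boolean cumulants whose first and last entries come from different free algebras; see Lehner and Szpojankowski \cite[Theorem 1.1]{LS2} and \cite{LS1}.

Sorting alternating products by an end letter is part of the free product construction \cite{VDN}. It underlies the first-passage method of Woess \cite{Woess} and the ``branches'' by which Lenczewski \cite{Len} realizes subordination functions, and the map $T$ on $\calW$ plays the role of such a branch. Banach algebra arguments of a similar elementary kind were applied to the $R$-transform by Haagerup \cite{Haa}.
\end{remark}

\begin{remark}
By \eqref{m}, $m/g$ is the variance of $\SSS$ under $\varphi$. Thus \eqref{key} says that the Cauchy--Stieltjes kernel family generated by the law of $\SSS$ has a quadratic variance function. Proposition \ref{P} is a version of the description of such families in \cite{Bryc}.
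\end{remark}

\begin{remark}
In \cite{BB} the laws of case (vi) are also written as convolution powers: if $-1\le b<0$ and $\lambda=\sqrt{-b}$, then $\mu_{a,b}$ is the dilation by $\lambda$ of $\mu_{a/\lambda,-1}^{\boxplus 1/\lambda^2}$. This can be read off from \eqref{ME}. The $R$-transform is defined by $r(G)=K$, so for $\mu_{a,b}$ it is the unique power series with $r(x)=x\bigl(1+ar(x)+br(x)^2\bigr)$. If $r_0$ is the $R$-transform of the two-point law $\mu_{a/\lambda,-1}$, then that of the dilated power is $r_0(\lambda x)/\lambda$, which satisfies this equation.
\end{remark}

\end{document}
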